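# Rainbow matchings in general graphs: $(2+o(1))n$ matchings suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $(2+o(1))n$ matchings of size $n$ in an arbitrary graph have a rainbow matching of size $n$. The constant $2$ is best possible. This proves asymptotically the conjecture, originating with Barát, Gyárfás and Sárközy, that Drisko's theorem extends to non-bipartite graphs. The best previous bound was $3n-3$.

## 1. Introduction

Joos and Kim [10] asked which conditions on each graph in a collection force a transversal copy of a given graph. They answered this for Hamilton cycles and perfect matchings under Dirac's condition. The weakest possible condition is that each graph merely contains the target. For matchings this gives a well-known problem, which they discuss in their introduction.

Let $M_1,\dots,M_m$ be matchings, not necessarily distinct. A matching is *rainbow* if its edges can be taken from distinct $M_i$. Let $f(n)$ be the least $m$ such that any $m$ matchings of size $n$, in any graph, have a rainbow matching of size $n$. Taking $n-1$ copies of each perfect matching of the cycle $C_{2n}$ shows that $f(n)\ge 2n-1$.

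In bipartite graphs $2n-1$ matchings suffice, by Drisko [6] and Aharoni and Berger [1]. The following conjecture arises from work of Barát, Gyárfás and Sárközy [5] and is stated in [2].

**Conjecture.** $f(n)=2n$ for even $n$, and $f(n)=2n-1$ for odd $n$.

Aharoni, Berger, Chudnovsky, Howard and Seymour [2] proved $f(n)\le 3n-2$, and Holmsen and Lee [9] gave a topological proof of this bound. The best previous bound is $f(n)\le 3n-3$ for $n\ge3$, due to Aharoni, Briggs, Kim and Kim [3].

Two relaxations are also known. Aharoni, Holzman and Jiang [4] showed that $2n$ matchings give a rainbow *fractional* matching of size $n$. Munhá Correia, Pokrovskiy and Sudakov [12] showed that $n$ matchings give a rainbow matching of size $n-O(n^{7/8})$.

We determine $f(n)$ asymptotically.

**Theorem 1.** $f(n)=(2+o(1))n$. That is, for every $\varepsilon>0$ and all large $n$, any collection of at least $(2+\varepsilon)n$ graphs, each containing a matching of size $n$, has a rainbow matching of size $n$.

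There is no loss in the size of the matching, and no assumption on degrees, edge multiplicities or the number of vertices. We do not prove the exact conjecture, and the proof gives no useful estimate of the $o(1)$ term.

**Outline.** The bound $3n$ can be obtained, in the spirit of [2], by running Edmonds' blossom algorithm [7] with a new colour at each step. Each matching edge then costs up to three colours: one for itself, one to reach it, and one to absorb it into a blossom. For a fixed matching this count cannot be improved [3]. We save one of the three colours.

Contracting a long rainbow odd cycle is economical, a fact also used in [3]. In Section 3 we contract everything that can be contracted at a cost of about two colours per matching edge. This has two consequences.

- All the maximum matchings we need can be found, apart from a bounded number of edges each, in a *skeleton* with about two edges per matching edge (Lemmas 2.3 and 4.1).
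- Almost all edges of a typical colour inside the remaining blossoms belong to linearly many colours (Lemma 5.1).

A colour can therefore be used twice, once on the skeleton and once off it, because the few resulting conflicts can be repaired. In Section 6 we use this to recycle colours.

## 2. Matching preliminaries

Graphs are finite and may have parallel edges. Graphs on a common vertex set are identified with their edge sets. We write $\nu(Y)$ for the matching number of $Y$, and $\operatorname{cr}(Y)$ for its cycle rank (edges minus vertices plus components).

A vertex is *even* in $Y$ if some maximum matching misses it. For any maximum matching $N$, the even vertices are those reachable from an $N$-exposed vertex by an $N$-alternating path of even length. Let $D(Y)$ be the set of even vertices, $A(Y)$ the set of their other neighbours, and $C(Y)$ the set of remaining vertices. We call the components of $Y[D(Y)]$ *blossoms*.

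We use the Gallai–Edmonds theorem [11, Section 3.2]. It says that every blossom is factor-critical, and that every maximum matching is near-perfect on each blossom, is perfect on $C(Y)$, and matches $A(Y)$ into distinct blossoms. In particular,
$$\nu(Y)=|A(Y)|+\tfrac12|C(Y)|+\sum_{K\text{ blossom}}\tfrac12(|K|-1).\tag{1}$$
If $Y\subseteq Y'$ and $\nu(Y)=\nu(Y')$, then $D(Y)\subseteq D(Y')$ and $C(Y')\subseteq C(Y)$.

Let $N$ be a maximum matching. A vertex set is *$N$-closed* if exactly one of its vertices is $N$-exposed and $N$ matches the others among themselves. An *$N$-cycle* is an odd cycle with one $N$-exposed vertex, whose other vertices are matched by $N$ along the cycle. All its vertices are even.

A *progress edge* for $Y$ is a pair $uv$ such that $u\in D(Y)$ and $v$ lies in $C(Y)$ or in a different blossom. We use three standard facts.

**(F1)** Let $uv\in Y$, and let $N_u,N_v$ be maximum matchings missing $u,v$ respectively. Then some component of $N_u\triangle N_v$ is a $u$–$v$ path, and with $uv$ it forms an $N_u$-cycle. Indeed, $u$ and $v$ lie in one blossom, and neither matching has an edge leaving it.

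**(F2)** If $J$ is $N$-closed, then after contracting $J$ the image of every even vertex is still reachable from an exposed vertex by an even alternating path. To see this, cut the original path at its last visit to $J$. If $Y[J]$ is factor-critical, then $N/J$ is a maximum matching of $Y/J$.

**(F3)** Adding a progress edge increases $\nu$ or strictly enlarges $D$. Adding any set of non-progress edges changes none of $\nu$, $A$, $C$ and the blossoms. Both statements follow from the Gallai–Edmonds theorem and the Tutte–Berge bound.

Call $X$ *lean* if every vertex of $A(X)$ has degree $2$ and every vertex of $C(X)$ has degree $1$. Every graph has a lean subgraph with the same blossoms that contains a prescribed maximum matching. To obtain it, keep the matching, the blossoms, and a maximal alternating forest in the graph with the blossoms contracted.

Consequently, in a lean graph $X$:

- the edges outside blossoms are bridges, and there are $2|A(X)|+|C(X)|/2$ of them;
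- $C(X)$ is spanned by isolated edges, and every other component contains exactly one exposed vertex of each maximum matching;
- the number of edges satisfies
$$|X|\le 2\nu(X)+\operatorname{cr}(X).\tag{2}$$

**Lemma 2.1.** Let $X$ be lean and let $e$ be a progress edge for $X$. Let $Y\subseteq X$ satisfy $\nu(Y+e)=\nu(Y)=\nu(X)$, and suppose that every end of $e$ that is even in $X$ is even in $Y$. Then $\nu(X+e)=\nu(X)$, the graph $X+e$ is lean, and
$$D(X+e)=D(X)\cup D(Y+e).$$

*Proof.* Write $e=uv$ with $u\in D(X)$. Suppose first that $v\in C(X)$, and let $v'$ be its partner. The Tutte–Berge bound for the set $A(X)\cup\{v\}$ shows that $\nu$ is unchanged and that only $v'$ can become even. It is even in $Y+e$.

Suppose now that $v\in D(X)$. Then $u$ and $v$ lie in the same component of $X$, since otherwise a maximum matching of $Y$ would miss both. Let $A_0$ be the set of vertices of $A(X)$ separating $u$ from $v$. The bound for $A(X)\setminus A_0$ shows that $\nu$ is unchanged and that only vertices of $A_0$ can become even. By (F1), $e$ lies on a cycle of even vertices of $Y+e$, and this cycle contains $A_0$.

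In both cases $X+e$ is lean. ∎

**Lemma 2.2.** Let $X$ be lean, with maximum matching $F$. Let $Y\supseteq F$ satisfy $\nu(X\cup Y)=\nu(X)$, and let $x\in D(Y)$. There is $y\in D(X)$ such that, for every maximum matching $N$ of $X$ missing $y$, there are $Z$ and $P$ as follows.

- $Z$ is either the single vertex $y$, or an $N$-cycle through $y$ consisting of edges of $Y\cup N$ and at most one further edge of $X$.
- $P\subseteq Y$ is an even $N$-alternating path from a vertex of $Z$ to $x$, whose other vertices lie in $C(X)\setminus V(Z)$.

In particular, $x$ is even in $N\cup Z\cup P$.

*Proof.* Take an even $F$-alternating path in $Y$ from an exposed vertex to $x$. Let $z$ be its last vertex outside $C(X)$. Then $z$ occurs at an even position, so $z\in D(Y)$.

If $z\in D(X)$, take $y=z$ and $Z=\{y\}$. Otherwise $z\in A(X)$. Let $y\in D(X)$ be a neighbour of $z$ in $X$, and obtain $Z$ by applying (F1) to the edge $yz$. In both cases, let $P$ be the part of the path after its last visit to $Z$. ∎

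**Lemma 2.3.** For every graph $Y$ and every $T\subseteq D(Y)$, there is a lean $S\subseteq Y$ with $\nu(S)=\nu(Y)$, $T\subseteq D(S)$ and $\operatorname{cr}(S)\le|T|$.

*Proof.* Start with a maximum matching. Given a lean $S$ and $x\in D(Y)$, it suffices to find $S'\subseteq Y$ with the same matching number such that
$$D(S')\supseteq D(S)\cup\{x\}\quad\text{and}\quad \operatorname{cr}(S')\le\operatorname{cr}(S)+1,$$
since we can then pass to a lean subgraph of $S'$. By (F2), we may contract the blossoms of $S$ in both $S$ and $Y$, and restore them afterwards. So assume that $S$ is a forest.

Apply Lemma 2.2 with $X=S$ to obtain $N,Z,P$. Let $S'$ consist of $N\cup Z\cup P$ and both edges of $S$ at each vertex of $A(S)\setminus V(Z)$. Then $x$ is even in $S'$. Every vertex of $D(S)$ is also even in $S'$, because the part of its alternating path after the last visit to $Z$ is retained.

Root the trees of $S$ at their $N$-exposed vertices, and direct $P$ away from $Z$. Every edge of $S'\setminus Z$ is isolated or joins a vertex outside $Z$ to its unique parent. Hence $\operatorname{cr}(S')\le1$. ∎

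## 3. Contracting economical sets

Fix $\varepsilon$ such that $1/\varepsilon\ge5$ is an integer, and put $L=2/\varepsilon+1$. Suppose for a contradiction that $m=\lceil(2+4\varepsilon)n\rceil$ matchings $M_1,\dots,M_m$ of size $n$ have a largest rainbow matching of size $k_0<n$. We call their indices *colours*.

Throughout, $n$ is large in terms of all constants introduced, and *bounded* means bounded in terms of those constants. In particular $m\le3n$.

A *cluster* is an odd vertex set $B$ with a set of colours $\Gamma_B$ such that, for every $v\in B$, the set $B-v$ has a rainbow perfect matching with colours in $\Gamma_B$. Singletons are clusters with $\Gamma_B=\emptyset$.

Consider a partition of the vertices into clusters with pairwise disjoint colour sets. Let $\mathcal B$ be its set of non-singleton clusters, and put
$$k=k_0-\sum_{B}\tfrac12(|B|-1).$$

The *quotient* has the clusters as its vertices, and its colours are those outside $\bigcup\Gamma_B$. A pair of distinct clusters *has colour* $c$ if an edge of $M_c$ joins them. A graph on the quotient is *rainbow* if its edges can be assigned distinct colours that they have. Rainbow matchings in the quotient extend through all clusters, so
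$$\text{every rainbow graph on the quotient has matching number at most }k.\tag{3}$$

Call a graph $Y$ on the quotient *good* if it is rainbow, $\nu(Y)=k$ and $\mathcal B\subseteq D(Y)$. Every rainbow supergraph of a good graph is good.

Among all partitions that admit a good graph, fix one of maximum weight, where the weight is
$$\sum_{B\in\mathcal B}\big((1+\varepsilon)(|B|-1)-|\Gamma_B|-1\big).$$
The partition into singletons qualifies and has weight $0$. Hence, with $\beta=|\mathcal B|$,
$$\text{the quotient has at least }2k+\beta+2\varepsilon n\text{ colours}.\tag{4}$$

From now on, graphs and colours belong to this quotient unless stated otherwise. For a set $K$ of clusters, let $\widetilde K$ be their union. A vertex outside $\mathcal B$ lies in at most one pair of each colour.

If $\nu(X)=k$ and $\mathcal B\subseteq D(X)$, then (1) gives
$$|A(X)|+\tfrac12|C(X)|+\sum_K\tfrac12(|\widetilde K|-1)=k_0<n.\tag{5}$$
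Thus **every colour has a progress edge for such an $X$**.

**Lemma 3.1.** Let $Y$ be good, with a fixed rainbow colouring and a maximum matching $N$. Let $J$ be $N$-closed, with $|J|\ge3$. Let $\Gamma$ be a set of at most $|J|$ colours, none assigned to an edge of $Y$ with an end outside $J$. Suppose that for each $v\in J$, the set $J-v$ has a rainbow perfect matching with colours in $\Gamma$. Then $|J|\le L$ and $|J\cap\mathcal B|\le1$.

*Proof.* Merge the clusters in $J$, giving their union the colours $\Gamma\cup\bigcup_{B\in J}\Gamma_B$. This is a cluster. By (F2) and (3), $Y/J$ is good for the new partition. The weight increases by at least
$$\varepsilon(|J|-1)-2+|J\cap\mathcal B|,$$
so this quantity is not positive. ∎

**Lemma 3.2.** Let $Y$ be good, with maximum matching $N$.

(a) Every $N$-cycle has length at most $L$ and contains at most one vertex of $\mathcal B$.

(b) Suppose that $N$ misses $u$, and that $u$ is joined to $z$ by a path of length $d$ consisting of even vertices. Then every $N$-alternating $u$–$z$ path has length at most $dL^2$.

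*Proof.* For (a), apply Lemma 3.1 with the colours of the cycle.

For (b), let $J$ be $N$-closed with $Y[J]$ factor-critical. An *ear* of $J$ is an $N$-alternating path with both ends in $J$, possibly equal, and with nonempty interior outside $J$.

We claim that every ear has length at most $L$. Let its ends be $x,y$, and take near-perfect matchings $N_x,N_y$ of $Y[J]$ missing them. The ear and the $x$–$y$ path in $N_x\triangle N_y$ form an $N'$-cycle, where $N'$ equals $N_x$ on $J$ and $N$ elsewhere. Now apply (a).

Start with $J=\{u\}$. If an even vertex $w\notin J$ is adjacent to $J$, it lies in the blossom of $u$, so there is an even $N$-alternating $u$–$w$ path. The part of this path after its last visit to $J$, together with an edge from $w$ to $J$, is an ear. Adding an ear keeps $J$ closed and factor-critical.

After adding at most $d$ ears, we have $z\in J$ and $|J|-1\le dL$. Any $N$-alternating $u$–$z$ path splits into at most $|J|-1$ pieces, each an edge inside $J$ or an ear. ∎

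## 4. Frames

A *frame* consists of graphs $S\subseteq X$, a set $O\subseteq X$ of *owned* edges, and a map $\varphi$ assigning to each edge of $S\cup O$ one of its colours, such that:

- $S$ is good;
- $\varphi$ is injective on $S$ and injective on $O$;
- every edge of $X\setminus O$ has at least $\sqrt n$ colours outside $\varphi(S)$.

We denote the frame by $(S,X)$ and call $S$ its *skeleton*. A colour may be used twice, once on $S\setminus O$ and once on $O\setminus S$.

To *promote* a set $E\subseteq X\setminus S$, we colour $S\cup E$ as follows. Owned edges keep their colours. We give fresh colours to the edges of $E\setminus O$, and to those edges of $S\setminus O$ whose colours lie in $\varphi(E\cap O)$. At most $|E|$ fresh colours are needed. Therefore:

**(P)** If $E\subseteq X$ is bounded, then $S\cup E$ is good. Its rainbow colouring can be chosen to avoid any one prescribed colour outside $\varphi(S\cup(E\cap O))$.

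A vertex has *depth at most $\Lambda$* if it is even in $S\cup E$ for some $E\subseteq X$ with $|E|\le\Lambda$. We call $E$ a *witness*. The next lemma lets us shrink both graphs of a frame while keeping depths bounded.

**Lemma 4.1.** Fix $\Lambda$ and $\rho$. Let $(\widehat S,X)$ be a frame in which $X$ is lean, $\nu(X)=k$, and every vertex of $D(X)$ has depth at most $\Lambda$. Let $S\subseteq\widehat S$ be lean with $\nu(S)=k$, and suppose that every vertex of $D(X)$ is within distance $\rho$ of $D(S)$ in $X$.

If $S\subseteq X'\subseteq X$, then every vertex of $D(X')$ is even in $S\cup E$ for some $E\subseteq X'$ with $|E|\le\rho L^2$.

*Proof.* We first prove the following statement.

$(*)$ If $S\subseteq Y\subseteq X$, $|Y\setminus S|\le2\rho L^2+1$ and $x\in D(Y)$, then $x$ is even in $S\cup P$ for some $P\subseteq Y$ with $|P|\le\rho L^2$.

Let $Q$ be a path in $X$ of length at most $\rho$ from some $u\in D(S)$ to $x$. Let $N$ be a maximum matching of $S$ missing $u$. Take an even $N$-alternating path $P\subseteq Y$ from an exposed vertex to $x$. Since $X$ is lean, $P$ starts at $u$.

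Add to $\widehat S\cup Y\cup Q$ witnesses for all vertices of $Q$ that lie in $D(X)$. The resulting graph is good by (P).

The paths $P$ and $Q$ use the same bridges of $X$, so they enter and leave each blossom of $X$ at the same vertices. Each entry vertex $v$ is at an even position on $P$, because vertices of $A(X)$ are at odd positions. Apply Lemma 3.2(b) to the matching $N\triangle P[u,v]$. It shows that, within this blossom, $P$ is at most $L^2$ times as long as $Q$. This proves $(*)$.

Now start from $S$ and add progress edges from $X'$ until none remains. By (F3), the final set of even vertices is $D(X')$. Suppose that every currently even vertex becomes even on adding at most $\rho L^2$ current edges to $S$. By Lemma 2.1, the next graph is lean, and each of its even vertices needs at most $2\rho L^2+1$ of its edges. Statement $(*)$ reduces this to $\rho L^2$, completing the induction. ∎

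## 5. Few links are thin

Fix a frame $(S,X)$, a constant $\Lambda$, and a set $W$ of colours disjoint from $\varphi(S)$. An *$i$-link* is a colour $c\in W$ together with a sequence
$$y,\ p_1,q_1,\ \dots,\ p_i,q_i,\ y'$$
such that:

- $y$ and $y'$ have depth at most $\Lambda$;
- $p_1q_1,\dots,p_iq_i$ are distinct isolated edges of $X$;
- the other $i+1$ consecutive pairs have colour $c$.

The link is *thin* if its last pair has fewer than $\gamma n$ colours in $W$.

**Lemma 5.1.** For all $\Lambda$, $i\ge0$ and $\eta>0$, there is $\gamma=\gamma(\varepsilon,\Lambda,i,\eta)>0$ such that, for large $n$, there are at most $\eta n^2$ thin $i$-links.

*Proof.* Fix a maximum matching $F$ of $S$. By (P) and (3), it contains every isolated edge of $X$.

For each vertex $u$ of depth at most $\Lambda$, fix an even $F$-alternating path $P_u\subseteq X$ from an exposed vertex to $u$, with at most $\Lambda$ edges outside $S$. Take $P_u\subseteq S$ if $u\in D(S)$. Put $N_u=F\triangle P_u$.

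Say that $u$ *uses* $c\in W$ if $P_u$ contains an owned edge assigned colour $c$. A vertex uses at most $\Lambda$ colours. If it uses any, it is covered by $F$ and lies outside $\mathcal B$. Hence only $O(\Lambda n)$ $i$-links have an end that uses the colour of the link. We discard these links and proceed by induction on $i$.

**The case $i=0$.** Consider a link $(c;u,v)$. By (P), the graph $S\cup P_u\cup P_v$ together with a new edge $uv$ of colour $c$ is good. By (F1), this edge and a component of $P_u\triangle P_v$ form an $N_u$-cycle $Z$. It has length at most $L$.

Let $\tau_u$ be the set of the last $L^3+1$ vertices of $P_u$, or all its vertices if there are fewer. Lemma 3.2(b) gives
$$V(Z)\cap V(P_u)\subseteq\tau_u,\qquad V(Z)\cap V(P_v)\subseteq\tau_v.$$
In particular, only $O(L^3n)$ of the pairs $(u,v)$ under consideration have $u\in V(P_v)$ or $v\in V(P_u)$.

Consider any other pair. The paths $P_u,P_v$ meet, since otherwise they would form an augmenting path with $uv$. Let $p$ be the last vertex of $P_u$ on $P_v$, and let $p'$ be the last vertex of $P_v$ on $P_u$. Then
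$$Q=P_u[p,u]+uv+P_v[v,p']$$
is a subpath of $Z$, or all of $Z$ if $p=p'$. Its interior contains $u,v$ and is perfectly matched by edges of $F\cap Q$. Moreover $p,p'\in\tau_u\cap\tau_v$. Call $(p,p')$ the *type* of $(u,v)$.

*Claim. There is $s=s(L)$ such that at most $s$ links have any given colour and type.*

Suppose that many links $(c;u_a,v_a)$ have type $(p,p')$. Write $e_a,Z_a,Q_a$ for the corresponding edges, cycles and paths. The sets $V(Q_a)$ have size at most $L$, and each arises from at most $L^2$ of the links. By the sunflower lemma [8], we may pass to a large but bounded subfamily in which all pairwise intersections equal one set $U\ni p,p'$.

Discard the at most $L^2$ indices with $u_a,v_a\in U$. Let $Q'_a$ be the maximal subpath of $Q_a$ that contains $e_a$ and has no interior vertex in $U$. The interiors of these paths are nonempty and pairwise disjoint. Each is perfectly matched by edges of $F\cap Q'_a$, because $U\setminus\{p,p'\}$ is a union of edges of $F$. By the pigeonhole principle, we may assume that all the $Q'_a$ have the same ends.

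Call one of the remaining indices $1$. The graph
$$Y=S\cup\bigcup_a(P_{u_a}\cup P_{v_a})$$
is good and has a rainbow colouring avoiding $c$. Let $P^*$ be the initial segment of $P_{u_1}$ ending at $p$; it has even length. Apply Lemma 3.2(b) in the good graph $Y+e_a$, with the matching $F\triangle P^*$. It shows that $Z_a$ can meet $P^*$ only in the last $L^3+1$ vertices of $P^*$.

Consequently, at most $L^3+L+1$ of the disjoint interiors meet $P_{u_1}\cup Z_1$. Choose a set $I$ of $L$ indices whose interiors do not, and let $J$ be the vertex set of
$$Z_1\cup\bigcup_{a\in I}Q'_a.$$
Then $J$ is $N_{u_1}$-closed. The displayed graph has $|J|+L$ edges, of which $L+1$ are edges $e_a$. Give these colour $c$, and keep the colours from $Y$ on the others. This uses $|J|$ colours.

Every $x\in J$ lies on an odd cycle obtained from $Z_1$ by replacing $Q'_1$ with some $Q'_a$, where $a\in I\cup\{1\}$. Match this cycle so as to miss $x$, and use $F$ on the interiors of the other paths. The resulting perfect matching of $J-x$ has at most one edge assigned colour $c$, so it is rainbow. Since $|J|>L$, this contradicts Lemma 3.1 and proves the claim.

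Call a type *popular* if both its vertices lie in $\tau_u$ for at least $h$ vertices $u$ covered by $F$. There are $O(L^6n/h)$ popular types. By the claim, they account for at most $\eta n^2/2$ links if the constant $h$ is large enough.

Only $O(L^6hn)$ pairs $(u,v)$ have an unpopular type: choose $u$, then the type within $\tau_u$, then $v$. Each pair supports fewer than $\gamma n$ thin links. Taking $\gamma$ small completes the case $i=0$.

**The case $i\ge1$.** Suppose there are more than $\eta n^2$ thin $i$-links. Such a link is determined by its colour and its first interior vertex $p_1$, and there are at most $2n$ choices for $p_1$. Discard the links whose first interior vertex occurs in that position in fewer than $\eta n/8$ of the thin links not yet discarded. At least $\eta n^2/2$ thin links remain.

Activate each remaining first interior vertex $p$ independently with a small constant probability $\alpha$. Each active $p$ chooses uniformly a remaining link $(c_p;y_p,p,\dots)$. Form a new frame with the same skeleton as follows:

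- delete every owned edge whose assigned colour was chosen;
- for each active $p$ whose colour was chosen only once, add $y_pp$ as an owned edge with colour $c_p$.

No skeleton edge is deleted, since $W\cap\varphi(S)=\emptyset$.

Fix a remaining link $(c;y,p,q,\dots,y')$ and condition on $p$ being active. The vertex $y_p$ does not use $c_p$, and $y'$ uses $c_p$ with probability at most $8\Lambda/(\eta n)$. Any given colour is chosen by a vertex other than $p$ with probability at most $16\alpha/\eta$. So, if $\alpha=\alpha(\Lambda,i,\eta)$ is small, then with probability at least $1/2$:

- $y'$ does not use $c_p$;
- no other vertex chooses $c_p$ or a colour used by $y_p$ or $y'$;
- no other interior vertex of the link is active.

In that event, $q$ and $y'$ have depth at most $\Lambda+1$ in the new frame, and $(c;q,\dots,y')$ is a thin $(i-1)$-link there. Distinct links give distinct shorter links. Some outcome therefore has at least $\alpha\eta n^2/4$ thin $(i-1)$-links. For small $\gamma$ this contradicts the induction hypothesis. ∎

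## 6. Recycling colours

Set
$$\delta=\frac{\varepsilon}{12},\qquad b=L+\frac2\delta+2,\qquad \kappa=\frac\delta b,\qquad t=\Big\lceil\frac{50}\kappa\Big\rceil,\qquad \sigma=\frac\varepsilon t.$$
These constants depend only on $\varepsilon$.

For a positive integer $\Lambda$, a *$\Lambda$-state* is a frame $(S,X)$ with a set $R$ of *reserve* colours such that:

1. $S$ and $X$ are lean, $\nu(X)=k$, and $\operatorname{cr}(S)\le\beta+\delta n$;
2. every vertex of $D(X)$ has depth at most $\Lambda$;
3. every edge of $X\setminus O$ has at least $n/\Lambda$ colours in $R\setminus\varphi(S)$.

A skeleton edge is *cheap* if it is not owned and its assigned colour lies in $\varphi(O)$. Otherwise it is *dear*. Write $\operatorname{dear}(Y)$ for the number of dear edges in a subgraph $Y$ of the skeleton. The number of colours in use is then
$$|\varphi(S\cup O)|=|O\setminus S|+\operatorname{dear}(S).\tag{6}$$
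Define the potential
$$\Phi=4|D(X)|-2|O|-\operatorname{dear}(S).$$

**Proposition 6.1.** For every $\Lambda$ there is $\Lambda'$ such that the following holds for large $n$. Given a $\Lambda$-state with $|R|\le(\varepsilon-\sigma)n$, there is a $\Lambda'$-state whose reserve is larger by at most $\sigma n$ and whose potential is larger by at least $\kappa n/2$.

*Proof of Theorem 1 from Proposition 6.1.* Apply Lemma 2.3 to a good graph, with $T=\mathcal B$. Taking $X=O=S$ and $R=\emptyset$ gives a $1$-state. Applying the proposition $t$ times increases $\Phi$ by at least $25n$.

However, at most $2n$ vertices lie outside $D(X)$, and both $|O|$ and $\operatorname{dear}(S)$ are at most $3n$. So $\Phi$ ranges over an interval of length at most $17n$, a contradiction. Hence $f(n)\le\lceil(2+4\varepsilon)n\rceil$ for large $n$. ∎

We now prove the proposition. We will either add many progress edges, remove many dear edges from the skeleton, or delete many owned edges.

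### Step 0: constants and reserve

Put $\Lambda_1=\Lambda+L$, $\ell=2\Lambda_1/\delta$ and $j=4\ell/\delta$. By Lemma 5.1, choose $\gamma>0$ such that, for depth bound $\Lambda_1$, the total number of thin $i$-links with $0\le i\le j$ is always at most
$$\frac{\varepsilon\delta n^2}{8\ell}.\tag{7}$$

Let $W_0$ be the set of colours outside $R\cup\varphi(S)$. Add each of them to $R$ independently with probability $\sigma/4$. At most $3n^2$ pairs have a colour. By Chernoff's inequality, we may therefore assume that at most $\sigma n$ colours are added, and that every pair with at least $\gamma n$ colours in $W_0$ has at least $\sigma\gamma n/8$ added colours.

Put $\mu=\min\{1/\Lambda,\sigma\gamma/8\}$. Every non-owned edge introduced below has at least $\gamma n$ colours in $W_0$. Thus all non-owned edges, old or new, have at least $\mu n$ colours in $R\setminus\varphi(S)$.

A newly introduced edge is always a new copy, even if its ends are already adjacent. At each moment, $W$ denotes the set of colours that are neither in $R$ nor assigned to the current skeleton.

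### Step 1: growth

Start with $H=\emptyset$ and the frame $(S\cup H,X\cup H)$. While $|H|<\kappa n$, perform one of the following operations if possible.

- If some $c\in W$ is not in $\varphi(O)$, take a progress edge of colour $c$ for $X\cup H$. Add it to $H$ and to $O$, with colour $c$.
- If some progress edge for $X\cup H$ has at least $\gamma n$ colours in $W$, add it to $H$ as a non-owned edge, with one of those colours.

*Claim 1. Throughout this process, $X\cup H$ is lean with matching number $k$, and all its even vertices have depth at most $\Lambda_1$.*

After an edge $e$ is added, let $Y$ be $S\cup H$ together with witnesses for the previously even ends of $e$. This graph is good by (P). Lemma 2.1 gives the first assertion and shows that each newly even vertex $x$ is even in $Y$.

Apply Lemma 2.2 to the original $X$, a maximum matching $F\subseteq S$, and $Y$. Since $y\in D(X)$, we can choose $N$ with at most $\Lambda$ edges outside $S$. The graph $Y\cup N\cup Z$ is good by (P), so $Z$ has at most $L$ edges. Every edge of $P$ meets $C(X)$ and therefore lies in $F\cup H$. Thus $x$ has depth at most $\Lambda+L$, proving the claim.

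Let $X_1=X\cup H$ be the final graph. Each operation increases the value of $\Phi$ by at least $4-2-1=1$. If the process stops with $|H|<\kappa n$, then
$$W\subseteq\varphi(O),\quad\text{and each progress edge for }X_1\text{ has fewer than }\gamma n\text{ colours in }W.\tag{8}$$
During Steps 2 and 3 the set $W$ only shrinks, so (8) persists.

### Step 2: a net of even vertices

Choose a constant $r$ such that $2\Lambda_1/r\le\min\{\kappa,\mu\}/4$. Among the even vertices in components of $X_1$ with more than $r$ vertices, choose a maximal set $T$ with pairwise distances greater than $2r$.

The balls of radius $r$ about $T$ are disjoint, and each contains at least $r$ vertices covered by a fixed maximum matching. Hence $|T|\le2n/r\le\delta n$. A smaller component containing an even vertex contains an exposed vertex of every maximum matching. Therefore:

**(N)** Suppose that $Y$ consists of edges of $X_1$ and edges inside its blossoms, that $\nu(Y)=k$, and that $T\subseteq D(Y)$. Then every vertex of $D(X_1)$ is within distance $2r$ of $D(Y)$ in $X_1$.

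Promote witnesses for all vertices of $T$, taking fresh colours from $R$. This is possible because at most $\min\{\kappa,\mu\}n/4$ edges are promoted. Call the enlarged skeleton $\widehat S$.

Now $T\cup\mathcal B\subseteq D(\widehat S)$. The number of dear edges has increased by at most $\kappa n/2$. Every non-owned edge, including those introduced later, has at least $\mu n/2$ reserve colours not assigned to the skeleton.

Let $S'$ be a lean subgraph of $\widehat S$ with the same matching number and blossoms. If $|H|\ge\kappa n$, go to Step 5.

### Step 3: exchanges

An *exchange* introduces $q$ new non-owned edges, where $1\le q\le\delta n$. Each must lie inside a blossom of $X_1$ and have at least $\gamma n$ colours in $W$. The new edges receive distinct colours from $W$ and are added to $\widehat S$ and to the ambient graph of the frame. By (8), they are cheap.

The exchange then replaces $S'$ by a lean graph $S''$, formed from edges of $S'$ and the new edges, such that
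$$\nu(S'')=k,\qquad D(S'')\supseteq D(S'),\qquad \operatorname{dear}(S'')\le\operatorname{dear}(S')-q/b.$$

Put $\Delta=\operatorname{dear}(\widehat S)-\operatorname{dear}(S')$. Perform exchanges until $\Delta\ge\kappa n$ or none is possible. At most $b\kappa n+\delta n=2\delta n$ edges are introduced, so $|\widehat S\setminus S|\le3\delta n$. By (2) and (4),
$$\operatorname{cr}(S')\le\beta+4\delta n,\qquad |W|\ge\varepsilon n/2.\tag{9}$$
If $\Delta\ge\kappa n$, go to Step 5.

### Step 4: deleting owned edges

Suppose that $\Delta<\kappa n$ and no exchange is possible. We show that at least $\kappa n$ owned edges are redundant. In this step $A,C,D$ and the blossoms $K$ are those of $X_1$.

Apply (7) to the frame obtained at the end of Step 1, with the current set $W$. By (9), some $c\in W$ has at most $\delta n/(4\ell)$ thin links with $i\le j$. No pair of vertices of $\mathcal B$ has colour $c$, by (F1) and Lemma 3.2(a). Hence distinct edges of $M_c$ between clusters give distinct pairs in the quotient.

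Let $M$ consist of new copies of those pairs of colour $c$ that lie inside blossoms and have at least $\gamma n$ colours in $W$. Put
$$X_2=X_1\cup\widehat S\cup M.$$
Then $(\widehat S,X_2)$ is a frame, and $X_2$ is lean with the same blossoms as $X_1$.

For $M^*\subseteq M$, call an original vertex a *defect* if it is not covered by an edge of $M_c$ that lies within a cluster or corresponds to an edge of $M^*$. Let $d_K(M^*)$ be the number of defects in $\widetilde K$. This number is odd.

*Claim 2. $\sum_K(d_K(M)-1)\le\delta n/\ell$.*

On the original vertex set, take the edges of $M_c$ lying in no $\widetilde K$, together with the perfect matching $X_1[C]$. They form alternating paths and cycles whose interior vertices lie in $C$. A component has more $M_c$-edges than other edges only if it is a path with both ends outside $C$, and then the excess is one.

At most $|A|$ such paths have an end in $A$. Let $z$ be the number of the others. By (5), at least $\sum_K(|\widetilde K|-1)/2-z$ edges of $M_c$ lie inside the sets $\widetilde K$.

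Each of the $z$ paths gives a link whose last pair is a progress edge, so this link is thin by (8). At most $n/j$ of these links have $i>j$. Each pair of colour $c$ inside a blossom that is omitted from $M$ gives a further thin $0$-link. Thus
$$\sum_K(d_K(M)-1)\le2\Big(\frac{\delta n}{4\ell}+\frac nj\Big)=\frac{\delta n}\ell,$$
as claimed.

Fix a maximum matching $F'$ of $S'$. Every matching of size $k$ in $X_2$ is near-perfect on each $K$. Hence $F'[K]$ is near-perfect, and every vertex of $D(S')\cap K$ is even in $S'[K]$.

*Claim 3. Let $M^*\subseteq M$, and let $G$ be a graph on $K$ containing $(S'\cup M^*)[K]$. Then:*

- *at most $d_K(M^*)-1$ vertices of $A(G)$ have no $M^*$-edge to $D(G)$;*
- *at most $d_K(M^*)-1$ vertices of $C(G)$ have no $M^*$-edge within $C(G)$.*

The vertices of $A(G)\cup C(G)$ are singleton clusters, so each meets at most one edge of $M^*$. The graph $G$ has $|A(G)|+1$ blossoms. Each contains an odd number of original vertices, so it contains a defect or sends an $M^*$-edge to $A(G)$.

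If these blossoms contain $d'$ defects in total, then at most $d'-1$ vertices of $A(G)$ have no $M^*$-edge to $D(G)$. A vertex of $C(G)$ with no $M^*$-edge within $C(G)$ is either joined by $M^*$ to one of these vertices, or is one of the other $d_K(M^*)-d'$ defects. This proves the claim.

The graph $\Omega=(F'\cup M)[C(S')]$ has maximum degree at most $2$ and at most $2n$ vertices. We cut it in two ways.

- Delete at most $\delta n$ edges of $M$ so that every remaining path of $\Omega$ has at most $2/\delta$ edges of $M$. Let $M^-$ be what remains of $M$. By Claim 2, $\sum_K(d_K(M^-)-1)\le3\delta n$.
- Choose a set $T_1$ of at most $2n/\ell$ vertices covered by $M$, such that every component of $\Omega-T_1$ has fewer than $2\ell$ vertices. Let $E_1$ be a union of witnesses for $T_1$. Then $|E_1|\le2\Lambda_1n/\ell=\delta n$.

Let $X^+$ consist of $\widehat S\cup M\cup E_1$ and all edges of $X_1$ outside blossoms. For each $K$, define
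$$G_K^-=(S'\cup M^-)[K]\ \subseteq\ G_K^+=X^+[K].$$
Write $A_K^\pm,C_K^\pm,D_K^\pm$ for their Gallai–Edmonds sets. We have $T_1\cap K\subseteq D_K^+$.

A vertex of $A(S')\cap K$ has its $S'$-neighbours in $D(S')\cap K\subseteq D_K^-$. It follows that
$$C_K^+\subseteq C_K^-\subseteq C(S').$$
Call a vertex of $A_K^-$ *bad* if it meets at least two dear edges of $S'[K]$.

*Claim 4. There are at most $3\delta n$ bad vertices in total.*

By Claim 3, it suffices to show that a bad vertex $a\in A_K^-$ has no edge $aw\in M^-$ with $w\in D_K^-$. Suppose it has one.

Since $S'$ is lean, $a\in A(S')$, and so $K$ contains an even vertex of $S'$. Take a maximum matching of $S'$ missing that vertex, and replace its part in $K$ by a maximum matching of $G_K^-$ missing $w$. This shows that $w$ is even in $S'\cup M^-$.

By (N) and Lemma 4.1, $w$ is even in a graph $Y$ obtained by adding boundedly many edges of $M^-$ to $S'$. This graph is good. Apply Lemma 2.2 to $S'$ and $Y$. The cycle $Z$ has at most $L$ edges, and the path $P$ has at most $2/\delta+1$ edges of $M^-$. Hence there is $E\subseteq M^-$ with $aw\in E$ and $|E|\le b$ such that $w$ is even in $S'\cup E$.

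The vertex $a$ is not even in $S'\cup E$, since otherwise it would be even in $G_K^-$. Take a maximum matching of $S'\cup E$ missing $w$, and replace its edge at $a$ by $aw$. Let $S''$ be a lean subgraph of $S'\cup E$ that contains this matching and has the same blossoms.

In $S''$ the vertex $a$ has degree $2$, and one of its edges is the new edge $aw$. So a dear edge has been removed. At most $b$ new edges are used, and they can be coloured greedily from $W$. This is an exchange, a contradiction.

*Claim 5. $\sum_K\operatorname{dear}(F'[C_K^+])\le2\delta n$.*

The matching $F'$ is perfect on $C_K^+$. The components of $(F'\cup M)[C_K^+]$ are alternating paths and cycles, including cycles of length two. They avoid $T_1$, so each has fewer than $2\ell$ vertices.

By Claims 2 and 3, there are at most $\delta n/\ell$ path components over all $K$. These contain at most $\delta n$ edges of $F'$.

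On each cycle, less than a $\delta$-fraction of the $F'$-edges are dear. Otherwise, replacing its $F'$-edges, which are isolated in $S'$, by its $M$-edges would be an exchange. This proves the claim.

We now count the dear edges of $S'[K]$.

- At most $|D_K^-|-(|A_K^-|+1)+\operatorname{cr}(S'[K])$ lie inside the blossoms of $G_K^-$.
- At most $|A_K^-|+\operatorname{bad}_K$ meet $A_K^-$, where $\operatorname{bad}_K$ is the number of bad vertices in $K$. Here we use that vertices of $A_K^-$ have degree at most $2$ in $S'$.
- The rest lie in $F'[C_K^-]$. Each edge of this matching either lies in $C_K^+$ or has an end in $D_K^+\setminus D_K^-$.

Therefore
$$\operatorname{dear}(S'[K])\le|D_K^+|-1+\operatorname{cr}(S'[K])+\operatorname{bad}_K+\operatorname{dear}(F'[C_K^+]).\tag{10}$$

By (F3), we can make $G_K^+$ factor-critical by adding at most $|K|-|D_K^+|$ edges of $X_2[K]$. Do this for every $K$, and let $X_3\supseteq X^+$ be the resulting graph. It is lean and has the same blossoms as $X_1$.

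Put $O_3=O\cap X_3$. Using (1), (9), (10) and Claims 4 and 5, we obtain
$$
\begin{aligned}
|O_3\setminus\widehat S|+\operatorname{dear}(S')
&\le |E_1|+2|A|+\tfrac12|C|+\sum_K(|K|-1)+\operatorname{cr}(S')+5\delta n\\
&\le 2k+\beta+10\delta n.
\end{aligned}
$$
On the other hand, (8) says that every colour outside $R$ is in use. So (4) and (6) give
$$|O\setminus\widehat S|+\operatorname{dear}(S')\ge2k+\beta+\varepsilon n-\Delta\ge2k+\beta+11\delta n.$$
Hence $|O\setminus O_3|\ge\delta n\ge\kappa n$.

### Step 5: the new state

If Step 4 was skipped, put $X_2=X_3=X_1\cup\widehat S$ and $O_3=O$. In all cases, let $\Delta=\operatorname{dear}(\widehat S)-\operatorname{dear}(S')\ge0$, evaluated before any owned edges are deleted.

Apply Lemma 2.3 to $S'$ and $T\cup\mathcal B$. This gives a good lean graph $S_3\subseteq S'$ with $T\subseteq D(S_3)$ and $\operatorname{cr}(S_3)\le\beta+\delta n$. Take the frame $(S_3,X_3)$ with owned set $O_3$ and the restricted colouring.

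By (N) and Lemma 4.1, applied to $(\widehat S,X_2)$, every vertex of $D(X_3)$ has depth at most $2rL^2$ in the new frame. Every non-owned edge has at least $\mu n/2$ reserve colours outside $\varphi(S_3)$. So this is a $\Lambda'$-state, where
$$\Lambda'=\lceil\max\{2rL^2,\,2/\mu\}\rceil.$$

Deleting an owned edge makes at most one cheap edge dear, and passing from $S'$ to $S_3$ creates no dear edges. The total increase in potential is therefore at least
$$|H|-\tfrac12\kappa n+\Delta+|O\setminus O_3|.$$
One of $|H|$, $\Delta$ and $|O\setminus O_3|$ is at least $\kappa n$. This proves Proposition 6.1, and with it Theorem 1. ∎
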